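# A short proof of decay transfer in the discrete Hardy uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysen proved that the decay of a function and its Fourier transform on two sufficiently dense sequences extends to the whole line, up to a polynomial loss. We give a short, self-contained proof, which also shows that there is no loss. The main step replaces the weight by a supporting line and applies the maximum principle in a strip.

## 1. The theorem and earlier work

Write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$. Let $\mathcal H$ be the space of $f\in L^2(\mathbb R)$ with $xf,\ \xi\hat f\in L^2(\mathbb R)$. Equivalently, $f$ and $\hat f$ lie in the Sobolev space $H^1$, and we take their continuous representatives. Let $1<p,q<\infty$ with $1/p+1/q=1$. Let $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ and $M=(\mu_j)_{j\in\mathbb Z}$ be increasing real sequences, unbounded in both directions.

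**Theorem.** *Let $a,b>0$ and $K\in\mathbb R$, and suppose that*
$$
\limsup_{j\to\pm\infty}|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)<\frac12\Big(\frac ba\Big)^{1/q},\qquad
\limsup_{j\to\pm\infty}|\mu_j|^{q-1}(\mu_{j+1}-\mu_j)<\frac12\Big(\frac ab\Big)^{1/p}. \tag{1}
$$
*If $f\in\mathcal H$ satisfies*
$$
|f(x)|\le C(1+|x|)^Ke^{-a\pi|x|^p},\qquad |\hat f(\xi)|\le C(1+|\xi|)^Ke^{-b\pi|\xi|^q} \tag{2}
$$
*for all $x\in\Lambda$ and $\xi\in M$, then it satisfies (2), with a larger $C$, for all real $x$ and $\xi$.*

**Earlier work.** Kulikov, Nazarov and Sodin [KNS] proved that, under (1), a function $f\in\mathcal H$ with $f|_\Lambda=0$ and $\hat f|_M=0$ is zero. Ramos and Sousa [RS, Propositions 7 and 22] showed that the hypotheses of the Theorem imply
$$
f(x)=O(e^{-\kappa|x|^p}),\qquad \hat f(\xi)=O(e^{-\kappa|\xi|^q})\qquad\text{on }\mathbb R \tag{$D_\kappa$}
$$
for some $\kappa>0$.

Lysen [L, Theorem 1] proved the Theorem for $K>0$, with an unspecified exponent $\tilde K$ in place of $K$ in the conclusion. Combined with the classical theorems of Hardy and Morgan, this gives their discrete versions. A remark in [L] allows $\tilde K=K$ for sets built from complete interpolating sequences, under a stronger summability hypothesis.

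The proof in [L] is the only one I know. It quotes $(D_\kappa)$ and changes variable to $z^p$. It then constructs an entire function interpolating the samples, using estimates of Levin and Beurling for canonical products. Next it compares Phragmén–Lindelöf indicators by counting zeros in a sector. A second interpolation and a division by a canonical product give the polynomial bound.

**What is new.**

* Lemma 1 replaces everything in that proof after $(D_\kappa)$. It needs no interpolation, canonical products, indicators or exceptional discs, and it gives $\tilde K=K$ for all sets satisfying (1).
* We prove $(D_\kappa)$ instead of quoting it. The argument in [RS] passes to separated subsequences, invokes the Schwartz regularity theorem of [KNS], and then estimates all moments. Lemma 2 replaces these steps by one inequality between tails.

Only textbook results are used: Fourier inversion, Plancherel's theorem, Wirtinger's inequality, the maximum principle, Montel's theorem and Jensen's formula.

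**Borrowed ideas.** Playing the decay rates of $f$ and $\hat f$ against each other, with a Jensen count of zeros, comes from [KNS] and [L]. Lemma 1 is a statement of Cartwright–Duffin–Schaeffer type (see [DS]), and its compactness step follows Beurling's method of weak limits [B]. The ingredients of Section 4 (Wirtinger's inequality on gaps, sliding convolution windows, and convexity) come from [KNS].

## 2. Normalisation

Replace $f(x)$ by $f(tx)$, where $t=(b/a)^{1/(pq)}$. This replaces $\Lambda,M$ by $\Lambda/t,\ tM$. It replaces $a,b$ by $at^p,\ bt^{-q}$, which are equal because $p+q=pq$. So we may assume that
$$a\pi=b\pi=:A,$$
and both upper limits in (1) are then less than $1/2$.

Call the intervals $[\lambda_j,\lambda_{j+1}]$ the *gaps* of $\Lambda$. Their lengths tend to $0$ at infinity. We can therefore fix $\rho>1$ such that, for all large $|x|$,
$$
\text{every gap $I$ of $\Lambda$ meeting $[x-1,x+1]$ has length }\ |I|\le\frac1{2\rho^2|x|^{p-1}}, \tag{3}
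$$
and likewise for $M$ with $q$ in place of $p$.

From now on we assume (3), its analogue for $M$, and that $f\in\mathcal H$ satisfies (2) on $\Lambda$ and $M$. These assumptions are preserved by the exchange
$$(f,\Lambda,M,p,q)\mapsto(\hat f,M,-\Lambda,q,p),$$
so each lemma below also applies to $\hat f$. The letters $c,C$ denote positive constants that may change from line to line.

## 3. From some decay to the exact decay

**Lemma 1.** *Suppose that $(D_\kappa)$ holds with $\kappa>0$. Let $\varphi:\mathbb R\to\mathbb R$ be convex, with $\limsup_{|x|\to\infty}\varphi(x)/|x|^p\le\rho\kappa$. If $fe^{\varphi}$ is bounded on $\Lambda$, then it is bounded on $\mathbb R$.*

**Proof.** Suppose that $|f|e^\varphi\to\infty$ along a sequence of points, and let $\ell_n\le\varphi$ be supporting lines of $\varphi$ at these points. By $(D_\kappa)$, the function $|f|e^{\ell_n}$ attains its maximum $m_n$ over $\mathbb R$ at some point $x_n$. We have $m_n\to\infty$. Since $m_n\le|f(x_n)|e^{\varphi(x_n)}$, we also have $|x_n|\to\infty$.

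By $(D_\kappa)$ and Fourier inversion, $f$ is entire. The entire functions $G_n=fe^{\ell_n}/m_n$ satisfy
$$
|G_n|\le1\ \text{ on }\mathbb R,\qquad |G_n(x_n)|=1,\qquad \sup_\Lambda|G_n|\to0. \tag{4}
$$

*Growth near $x_n$.* Let $n$ be large. Put $S=S_n=\rho|x_n|^{p-1}$, and define $Y\ge1$ and $B$ by
$$
2\pi Y+1=\kappa qS^{q-1},\qquad B=(2\pi Y+1)S-\kappa S^q .
$$
The tangent line to $\kappa t^q$ at $t=S$ gives $\kappa|\xi|^q\ge(2\pi Y+1)|\xi|-B$. Hence, for $|y|\le Y$,
$$
|f(x+iy)|\le C\int e^{2\pi Y|\xi|-\kappa|\xi|^q}\,d\xi\le 2Ce^{B}\le m_ne^{B}.
$$
Thus $\log|G_n(x+iy)|$ is at most $\ell_n(x)+B$ for $|y|\le Y$, and at most $0$ for $y=0$. Since $\ell_n$ is affine, the function $y(\ell_n(x)+B)$ is harmonic. The maximum principle therefore gives
$$
\log|G_n(x+iy)|\le\frac{|y|}{Y}\big(\ell_n(x)+B\big)\qquad(|y|\le Y). \tag{5}
$$
In detail, on each of the strips $0\le\pm y\le Y$ the left side minus the right side is subharmonic, nonpositive on the boundary, and bounded above by a multiple of $1+|x|$. Subtract $\varepsilon(x^2-y^2+Y^2)$, apply the maximum principle on long rectangles, and let $\varepsilon\to0$.

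For $|x-x_n|\le1$ we have
$$
\ell_n(x)\le\varphi(x)\le(\rho\kappa+o(1))|x_n|^p,\qquad\text{while}\qquad \kappa S^q-S=(\rho^q\kappa+o(1))|x_n|^p .
$$
As $\rho^q>\rho$, it follows that $\ell_n(x)+B\le2\pi YS$ for large $n$. By (5), the functions $F_n(z)=G_n(x_n+z/S_n)$ then satisfy
$$
|F_n(z)|\le e^{2\pi|\operatorname{Im}z|}\qquad(|z|\le S_n).
$$

*Passing to the limit.* By Montel's theorem, a subsequence of $(F_n)$ converges locally uniformly to an entire function $F$ with $|F(0)|=1$ and $|F(z)|\le e^{2\pi|\operatorname{Im}z|}$.

By (3), any fixed closed real interval of length $1/(2\rho)$ meets $S_n(\Lambda-x_n)$ for all large $n$. By (4), it therefore contains a zero of $F$. So consecutive real zeros of $F$ are at most $1/(2\rho)$ apart, and $F$ has at least $4\rho t-2$ zeros in $[-t,t]$. Jensen's formula gives
$$
\int_1^T\frac{4\rho t-2}{t}\,dt\le\frac1{2\pi}\int_0^{2\pi}\log|F(Te^{i\theta})|\,d\theta\le T\int_0^{2\pi}|\sin\theta|\,d\theta=4T.
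$$
This is false for large $T$, because $\rho>1$. ∎

**Proof of the Theorem.** By the Proposition in Section 4, $(D_\kappa)$ holds for some $\kappa>0$. If $\rho\kappa<A$, apply Lemma 1 to $f$ with the weight $\rho\kappa|x|^p$, and to $\hat f$ with the weight $\rho\kappa|\xi|^q$. This gives $(D_{\rho\kappa})$. After finitely many such steps, $(D_\kappa)$ holds with $\rho\kappa\ge A$.

The function $At^p-K\log t$ is convex and increasing on some half-line $[t_0,\infty)$ with $t_0>0$. Let $\varphi(x)$ be its value at $t=\max(|x|,t_0)$. Then $\varphi$ is convex, $\varphi(x)/|x|^p\to A\le\rho\kappa$, and $e^{-\varphi(x)}$ is comparable to $(1+|x|)^Ke^{-A|x|^p}$. One more application of Lemma 1 gives the bound for $f$ in (2) on all of $\mathbb R$. The bound for $\hat f$ follows by symmetry. ∎

## 4. The initial decay

This section does not use Section 3. Write $t_+=\max(t,0)$.

**Lemma 2.** *As $R\to\infty$, with $S=R^{p-1}$,*
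$$
\rho\int\big(|x|^{2p-2}-S^2\big)_+|f(x)|^2\,dx\le\int\big(\xi^2-S^2\big)_+|\hat f(\xi)|^2\,d\xi+O(e^{-cR^p}).
$$

**Proof.** Put $\rho'=\rho/(\rho-1)$, so that $(s+t)^2\le\rho s^2+\rho't^2$ for all real $s,t$. Fix $0<\delta<\min(\rho-1,\frac14)$ with $\rho(1-2\delta)^{2p-2}\ge1$.

*A window.* Let $k=\lfloor\delta^2R^p\rfloor\ge2$. Let $w$ be the $k$-fold convolution power of the indicator of $[-\delta R/k,\delta R/k]$, normalised so that $\|w\|_2=1$. It is Lipschitz and supported in $[-\delta R,\delta R]$, so $\hat w(0)\le\sqrt R$ by Cauchy–Schwarz. With $\tau=2\pi\delta R\eta/k$, we have
$$
|\hat w(\eta)|=\hat w(0)\Big|\frac{\sin\tau}{\tau}\Big|^k\le\sqrt R\,\Big(\frac{\delta S}{2\pi|\eta|}\Big)^k,
\qquad\text{so}\qquad
\int_{|\eta|>\delta S}\eta^2|\hat w(\eta)|^2\,d\eta=O(e^{-cR^p}). \tag{6}
$$
Put $g_v(x)=f(x)w(x-v)$. Then
$$
\int|g_v(x)|^2\,dv=|f(x)|^2,\qquad \int|\hat g_v(\xi)|^2\,dv=\big(|\hat f|^2*|\hat w|^2\big)(\xi). \tag{7}
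$$
The second identity is Plancherel's theorem in $v$, applied to $\hat g_v(\xi)=\int\hat f(\xi-\eta)\hat w(\eta)e^{-2\pi iv\eta}\,d\eta$.

*Wirtinger's inequality on the gaps.* Let $I$ be a gap, let $g\in H^1$, and let $L$ be the affine function equal to $g$ at the endpoints of $I$. Wirtinger's inequality states that $\|g-L\|\le\frac{|I|}\pi\|g'-L'\|$ in $L^2(I)$. Also $\|g'-L'\|\le\|g'\|$, because $L'$ is the mean of $g'$ on $I$. Hence
$$
\int_I|g|^2\le\frac{\rho|I|^2}{\pi^2}\int_I|g'|^2+\rho'|I|\sum_{\lambda\in\partial I}|g(\lambda)|^2 .
$$

Take $g=g_v$ with $|v|\ge(1-\delta)R$. This function is supported where $|x|\ge(1-2\delta)R\ge R/2$. Multiply the last inequality by $\rho^3\max_I|x|^{2p-2}$ and sum over the gaps meeting $\{|x|\ge R/2\}$. By (3) and Plancherel's theorem,
$$
\rho^3\int|x|^{2p-2}|g_v|^2\,dx\le\int\xi^2|\hat g_v|^2\,d\xi+E(v), \tag{8}
$$
where, with the sum over the same gaps,
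$$
E(v)=\rho^3\rho'\sum_I|I|\,\max_I|x|^{2p-2}\sum_{\lambda\in\partial I}|g_v(\lambda)|^2\qquad(v\in\mathbb R).
$$
These gaps have length at most $1$. So (7) and the decay of $f$ on $\Lambda$ give
$$
\int_{\mathbb R} E(v)\,dv\le C\sum_I\int_Ie^{-c|x|^p}\,dx=O(e^{-cR^p}).
$$

*Truncating and averaging.* Subtract $\rho^2S^2\|g_v\|_2^2=\rho^2S^2\|\hat g_v\|_2^2$ from both sides of (8). By the choice of $\delta$, we have $\rho|x|^{2p-2}\ge S^2$ on the support of $g_v$. Therefore
$$
\rho^2\int\big(|x|^{2p-2}-S^2\big)_+|g_v|^2\,dx\le\int\big(\xi^2-\rho^2S^2\big)_+|\hat g_v|^2\,d\xi+E(v).
$$
This also holds for $|v|<(1-\delta)R$, since the left side is then zero. Integrating over $v\in\mathbb R$ and using (7), we obtain
$$
\rho^2\int\big(|x|^{2p-2}-S^2\big)_+|f|^2\,dx\le\iint\big((\xi+\eta)^2-\rho^2S^2\big)_+|\hat f(\xi)|^2|\hat w(\eta)|^2\,d\xi\,d\eta+O(e^{-cR^p}).
$$
Finally,
$$
(\xi+\eta)^2-\rho^2S^2\le\rho(\xi^2-S^2)+\rho'\big(\eta^2-(\rho-1)^2S^2\big).
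$$
Since $\delta<\rho-1$, (6) shows that the double integral is at most $\rho\int(\xi^2-S^2)_+|\hat f|^2\,d\xi+O(e^{-cR^p})$. Divide by $\rho$. ∎

**Proposition.** *$(D_\kappa)$ holds for some $\kappa>0$.*

**Proof.** By symmetry we may assume that $r:=p-1\ge1$. Note that $q-1=1/r$ and $rq=p$. For a function $\Phi\ge0$ on $[0,\infty)$, put
$$
U(\Phi)=\int\Phi(x^2)\,|f(x)|^2\,dx,\qquad V(\Phi)=\int\Phi(|\xi|^{2/r})\,|\hat f(\xi)|^2\,d\xi .
$$
Let $\Phi_s(t)=(t^r-s^r)_+$ and $\Psi_s(t)=(t-s)_+$. Apply Lemma 2 to $f$ with $R=s^{1/2}$, and to $\hat f$ with $R=s^{r/2}$. For large $s$ this gives
$$
\rho\,U(\Phi_s)\le V(\Phi_s)+O(e^{-cs^{p/2}}), \tag{9}
$$
$$
\rho\,V(\Psi_s)\le U(\Psi_s)+O(e^{-cs^{p/2}}). \tag{10}
$$
Taylor's formula expresses $\Phi_s$ as a nonnegative combination of the $\Psi_u$ with $u\ge s$:
$$
\Phi_s=rs^{r-1}\Psi_s+r(r-1)\int_s^\infty u^{r-2}\,\Psi_u\,du .
$$
So (10) and Tonelli's theorem give, with a smaller $c$,
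$$
\rho\,V(\Phi_s)\le U(\Phi_s)+O(e^{-cs^{p/2}}). \tag{11}
$$

We have $V(\Phi_s)\le\int\xi^2|\hat f|^2<\infty$, and so $U(\Phi_s)<\infty$ by (9). Adding (9) and (11) and using $\rho>1$, we get
$$U(\Phi_s)+V(\Phi_s)=O(e^{-cs^{p/2}}).$$
Since $\Phi_s(t)\ge1$ for $t\ge2s\ge2$, it follows that
$$
\int_{|x|\ge T}|f|^2=O(e^{-cT^p}),\qquad \int_{|\xi|\ge T}|\hat f|^2=O(e^{-cT^q})\qquad(T\to\infty).
$$
The pointwise bounds now follow from
$$
|f(x)|^2\le2\int_{|t|\ge|x|}|ff'|\le2\|f'\|_2\Big(\int_{|t|\ge|x|}|f|^2\Big)^{1/2}
$$
and the same inequality for $\hat f$. ∎

This completes the proof of the Theorem.
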